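\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{\textbf{Global well-posedness of the one-dimensional compressible Navier-Stokes-Vlasov system in the energy class}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional compressible Navier-Stokes equations coupled to a Vlasov equation by a drag force proportional to the fluid density, in a periodic domain and on the real line. We prove that every initial datum of finite energy generates exactly one global solution, which depends continuously on the datum. The fluid density may vanish or be unbounded, the particle distribution may be a measure, and uniqueness requires no regularity beyond the energy bounds. If the initial viscosity coefficient is not locally integrable, the momentum equation is understood in a renormalized sense. In the periodic case, the relative energy decays exponentially for all data if and only if the viscosity grows no faster than the pressure. On the real line, we obtain time-uniform density bounds and convergence to the state of rest.
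\end{abstract}

\noindent\textbf{Key words:} Fluid-particle model; Finite energy solutions; Uniqueness; Vacuum; Large time behavior

\section{Introduction}

Sprays and aerosols are commonly described by a fluid equation for the carrier gas coupled with a kinetic equation for the droplets \cite{OR,Wi}. This paper concerns the initial value problem (IVP) for the one-dimensional compressible Navier-Stokes-Vlasov system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2)_x+P(\rho)_x=(\mu(\rho)u_x)_x-\int_\R\rho(u-v)f\,dv,\\
&f_t+vf_x+(\rho(u-v)f)_v=0,\qquad (x,v)\in\Omega\times\R,\ t>0,
\end{aligned}
\right.
\end{equation}
with
\begin{equation}\label{data}
(\rho,\rho u,f)|_{t=0}=(\rho_0,\rho_0u_0,f_0).
\end{equation}
Here $\rho$ and $u$ are the density and velocity of the fluid, $f$ is the distribution of the particles, and $\Omega$ is $\T=\R/\mathbb Z$ or $\R$. The pressure and the viscosity are
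\[
P(\rho)=\rho^\gamma,\qquad \mu(\rho)=1+\rho^\beta,\qquad \gamma>1,\quad\beta\ge0,
\]
with $\rho^0=1$. As in \cite{LS}, the physical constants are set equal to one. Other positive values of these constants, or of the period, do not affect the arguments.

Li and Shou \cite{LS} proved global existence and uniqueness for \eqref{sys} when $\rho_0\in W^{1,\infty}$ has a positive lower bound, $u_0\in H^1$, and $f_0$ is bounded with bounded velocity support. They obtained exponential decay on $\T$, while their bounds on $\R$ depend on time. For higher dimensions we refer to \cite{BEH,Ch}. Recently, Teng \cite{Te} constructed finite energy weak solutions with vacuum and unbounded density on a reflecting interval, for constant viscosity and bounded $f_0$. He also found their limiting particle density and vacuum distribution, and he left uniqueness in the finite energy class as an open problem. For the fluid alone, uniqueness and stability of discontinuous solutions away from vacuum go back to Amosov and Zlotnik \cite{AZ} and Hoff \cite{Ho}; see \cite{NU} for non-uniqueness in spaces rougher than $L^2$. Tan, Wang and Zhang \cite{TWZ} allow vacuum and prove uniqueness for bounded density and $u_0\in H^1$, in a class where $u_x\in L^1_tL^\infty_x$.

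Our purpose is to prove well-posedness under the sole assumption of finite energy, for all $\gamma>1$ and $\beta\ge0$. In particular, this answers the question in \cite{Te}. We do not know of an earlier uniqueness theorem in this class even for $f_0=0$.

\medskip\noindent\textbf{Notations.} Functions and measures on $\T$ are identified with their periodic extensions. In the periodic case, integrals against $f_0$ are taken over $[0,1)\times\R$. The symbol $\#$ denotes push-forward, and narrow convergence means convergence against bounded continuous functions. If $\Omega=\R$, a far-field density $\tr>0$ is given. If $\Omega=\T$, we put $\tr=\int_\T\rho_0\,dx$ and assume $\tr>0$. We write
\begin{gather*}
n=\int_\R f\,dv,\qquad j=\int_\R vf\,dv,\qquad \sigma=\mu(\rho)u_x-P(\rho),\qquad
\Pi(\rho)=\frac{\rho^\gamma-\tr^{\,\gamma}-\gamma\tr^{\,\gamma-1}(\rho-\tr)}{\gamma-1},\\
E(t)=\int_\Omega\Big(\frac12\rho u^2+\Pi(\rho)\Big)dx+\frac12\int_{\Omega\times\R}v^2\,df(t),\qquad D(t)=\int_\Omega\mu(\rho)u_x^2\,dx .
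\end{gather*}
Our only assumption on the data is
\begin{equation}\label{A}
\rho_0\ge0,\qquad f_0\text{ is a finite nonnegative Borel measure on }\Omega\times\R,\qquad E_0:=E(0)<\infty .
\end{equation}

A triple $(\rho,u,f)$ is \emph{in the energy class} if $\rho\ge0$, each $f(t)$ is a finite nonnegative measure,
\[
u\in L^2(0,T;H^1_{\loc}),\qquad \sup_{t\le T}E(t)+\int_0^TD\,dt<\infty\qquad\text{for all }T>0,
\]
and $(\rho,\rho u,f)$ is continuous in $t\ge0$ and satisfies \eqref{data}. Continuity is meant in distributions for $\rho,\rho u$ and narrowly for $f$. If such a triple solves $\eqref{sys}_1$, there is a continuous function $M$ on $[0,\infty)\times\R$ with
\[
M_x=\rho,\qquad M_t=-\rho u,\qquad M(0,0)=0 .
\]
The product of a discontinuous $\rho$ with a measure $f$ is not defined, so we use a formulation in which it does not occur.

\begin{defn}\label{def}
Let $(\rho,u,f)$ be in the energy class, solve $\eqref{sys}_1$ in distributions, and satisfy
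\begin{equation}\label{V}
\int_0^\infty\!\!\int_{\R^2}(\varphi_t+v\varphi_x)\big(t,x,v+M(t,x)\big)\,df(t)\,dt=0\qquad\text{for all }\varphi(t,x,\xi)\in C^1_c((0,\infty)\times\R^2).
\end{equation}
It is a \emph{weak solution} if $\sigma\in L^1_{\loc}([0,\infty)\times\R)$ and the total momentum is conserved:
\begin{equation}\label{mom}
(\rho u+j)_t+\Big(\rho u^2+\int_\R v^2f\,dv\Big)_x=\sigma_x .
\end{equation}
It is a \emph{renormalized solution} if there are $N\in C([0,\infty);L^1_{\loc}(\R))$ and $\Psi\in C([0,\infty)\times\R)$ with $N_x=n$, $N_t=-j$ and $\Psi_x=\rho(u+N)$ at every time, such that
\begin{equation}\label{R}
(\omega\Psi)_t+(u\omega\Psi)_x=\omega\sigma+(\omega-\rho\omega')\Psi u_x
\end{equation}
holds in distributions with $\omega=\omega(\rho)=1/\mu(\rho)$.
\end{defn}

Lemma \ref{Lpart} and Remark \ref{usual} show that \eqref{V}--\eqref{mom} agree with the usual distributional formulation when $f$ is a function, under mild conditions. Equation \eqref{R} is the momentum equation integrated in $x$ and divided by the viscosity. All its terms are locally integrable in the energy class, whereas the energy does not control $\mu(\rho)u_x$ if $\beta>\gamma$.

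Our main result is the following. In the three theorems, $C,c>0$ depend only on $\gamma,\beta,\tr,E_0$ and the mass of $f_0$.

\begin{theorem}\label{T1}
Let $\Omega=\T$ or $\R$, $\gamma>1$ and $\beta\ge0$, and assume \eqref{A}.
\begin{enumerate}
\item[\rm(i)] The IVP \eqref{sys}--\eqref{data} has a unique global renormalized solution. It satisfies
\begin{equation}\label{EI}
E(t)+\int_0^tD\,ds\le E_0,\qquad t\ge0 .
\end{equation}
\item[\rm(ii)] Every weak solution coincides with it. It is a weak solution if $\mu(\rho_0)\in L^1_{\loc}$, and hence for all data \eqref{A} if $\beta\le\gamma$.
\item[\rm(iii)] Suppose that a sequence of data has bounded energies and
\begin{equation}\label{conv}
\rho_0^k\to\rho_0\ \text{in }L^1_{\loc},\qquad \rho_0^ku_0^k\to\rho_0u_0\ \text{in }\mathcal D',\qquad f_0^k\to f_0\ \text{narrowly}.
\end{equation}
Then the corresponding solutions converge in the same sense at every time.
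\item[\rm(iv)] For all $t>0$ we have $c\min\{1,\operatorname{ess\,inf}\rho_0\}\le\rho(t)\le C(1+\|\rho_0\|_{L^\infty})$. If $\beta<\gamma$, then also $\rho(t)\le C(1+t^{-1/(\gamma-\beta)})$.
\end{enumerate}
\end{theorem}

No energy inequality is assumed for uniqueness. The data include finitely many point particles and monokinetic distributions. When $\mu(\rho_0)\notin L^1_{\loc}$, we do not know whether the renormalized solution is a weak one. The viscosity acts in the vacuum too, so (iii) does not conflict with the example of Hoff and Serre \cite{HS}, which concerns solutions whose vacuum transmits no stress.

Next, we describe the large time behavior in the periodic domain. Put
\[
u_s=\frac{\int_\T\rho_0u_0\,dx+\int v\,df_0}{\tr+\int df_0},\qquad
\mathcal E(t)=\int_\T\Big(\frac12\rho|u-u_s|^2+\Pi(\rho)\Big)dx+\frac12\int|v-u_s|^2\,df(t).
\]

\begin{theorem}\label{T2}
Let $\Omega=\T$, and let $(\rho,u,f)$ be the solution of Theorem \ref{T1}. If $\beta\le\gamma$, then $\mathcal E(t)\le Ce^{-ct}$. If $\beta>\gamma$, then
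\begin{equation}\label{two}
c\int_{\{\rho_0^{\beta-\gamma}\ge C(1+t)\}}\rho_0^\gamma\,dx\ \le\ \mathcal E(t)\ \le\ Ce^{-ct}+C\int_{\{\rho_0^{\beta-\gamma}\ge ct\}}\rho_0^\gamma\,dx .
\end{equation}
\end{theorem}

Thus $\mathcal E(t)\to0$ in all cases. For $\beta>\gamma$, the decay is exponential if $\rho_0$ is bounded and can be arbitrarily slow otherwise. Exponential decay was proved for regular data in \cite{LS}, and for $\beta=0$ and bounded $f_0$ in \cite{Te}.

Finally, on the real line we have convergence without a rate.

\begin{theorem}\label{T3}
Let $\Omega=\R$, and let $(\rho,u,f)$ be the solution of Theorem \ref{T1}. Then
\[
\|\rho(t)-\tr\|_{L^\gamma+L^\infty}+\int_t^{t+1}\|u(s)\|_{L^\infty}^2\,ds+\int v^2\,df(t)\longrightarrow0\qquad\text{as }t\to\infty .
\]
If $\rho_0$ and $1/\rho_0$ are bounded, then $\|\rho(t)-\tr\|_{L^\infty}\to0$. If the velocity support of $f_0$ is bounded, then that of $f(t)$ shrinks to $\{0\}$.
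\end{theorem}

We now explain the proof. It uses two known cancellations. The effective velocity $u+N$ of Li and Shou \cite{LS} removes the drag from the momentum equation. The quantity $v+M$, found by Teng \cite{Te}, is constant along particle paths and leads to \eqref{V}. Together they turn \eqref{sys} into first-order equations for the position $X(t,y)$ of the fluid element with mass coordinate $y$ and the position $Z(t)$ of a particle. On the line these read
\[
X_t=S_y-\int\mathbf 1_{\{X\ge Z\}}\,df_0+\text{data},\qquad Z_t=\int\big(\mathbf 1_{\{X\ge Z\}}-\mathbf 1_{\{y\ge0\}}\big)\,dy+\text{data},
\]
where $S$ is the time integral of the stress $\sigma$ along the fluid. The first new point is that this coupling is \emph{monotone} in $L^2(dy)\times L^2(df_0)$, so the drag has a good sign in the estimate for the difference of two solutions. A related structure is known for one-dimensional Cucker-Smale dynamics \cite{CZ,Ga}.

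The second new point concerns the pressure. If $\beta<\gamma$ and $\rho_0$ is unbounded, it produces a non-integrable coefficient in the Gr\"onwall inequality for the squared distance $F$ of two solutions. Roughly,
\[
F'\le\frac{\gamma+1+\varepsilon}{(\gamma-\beta)t}\,F .
\]
We show that finite energy forces $F(t)=O(t^{2\gamma/(\gamma-\beta)})$. Since $2\gamma>\gamma+1$, this gives $F=0$.

The representation of the density through $S$ goes back to Kazhikhov and Shelukhin \cite{KS}. Its localization on the line and its use for uniform bounds follow ideas of Jiang \cite{Ji} and Zlotnik \cite{Zl}. For its consequences in the vacuum, compare \cite{HSm,Te}. We derive it for arbitrary solutions in the energy class, and we average $S$ with the weight $1/\mu(\rho)$ so that all constants depend only on the energy and the masses.

Section 2 contains the a-priori estimates and the construction of solutions. Uniqueness and continuous dependence are proved in Section 3. Theorems \ref{T2} and \ref{T3} are proved in the Appendix.

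\section{The a-priori estimates and global existence}

From now on, a \emph{solution} is a weak or a renormalized solution. We work on an interval $[0,T]$. The constants $C,c>0$ depend only on $\gamma,\beta$, on upper and lower bounds for $\tr$, and on an upper bound for $\int df_0+\sup_{[0,T]}E+\int_0^TD$. Under \eqref{EI} they are therefore independent of $T$.

Since $|\rho-\tr|\le\tr/2+C\Pi(\rho)$ and $\rho^\gamma\le C(1+\Pi(\rho))$, every bounded interval $I\subset\R$ satisfies
\begin{equation}\label{int}
\int_I\rho^\gamma dx\le C(1+|I|),\qquad c|I|-C\le\int_I\rho\,dx\le C\big(|I|+|I|^{1-1/\gamma}\big).
\end{equation}
On $\T$ the lower bound follows from conservation of mass. Thus $M(t,\cdot)$ is nondecreasing, onto, of linear growth and locally H\"older continuous. Comparing $u$ with its $\rho$-average over an interval of unit mass gives
\begin{equation}\label{uinf}
\|u\|_{L^\infty}\le C(1+\sqrt D).
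\end{equation}
We write $M^\varepsilon$ for the mollification of $M$ in $x$. It is $C^1$, it converges to $M$ locally uniformly, and its derivatives converge to those of $M$ in $L^2_tL^1_{x,\loc}$.

\subsection{The equations in the mass coordinate}

Let $h(x)=\mathbf 1_{\{x\ge0\}}$ if $\Omega=\R$, and $h(x)=\lfloor x\rfloor$ if $\Omega=\T$. We start with the particles.

\begin{lemma}\label{Lpart}
Let $(\rho,u,f)$ be in the energy class and solve $\eqref{sys}_1$.
\begin{enumerate}
\item[\rm(i)] For $(x_0,v_0)\in\R^2$ and $\xi=v_0+M(0,x_0)$, the problem
\begin{equation}\label{Z}
Z_t=V:=\xi-M(t,Z),\qquad Z(0)=x_0,
\end{equation}
has a unique solution for $t\ge0$. Condition \eqref{V} holds if and only if $f(t)=(Z,V)(t)_\#f_0$ for all $t$.
\item[\rm(ii)] Assume \eqref{V}. Then, up to an additive constant, $N(t,x)=\int h(x-Z(t))\,df_0$. If $\sigma\in L^1_{\loc}([0,\infty)\times\R)$, then \eqref{mom} holds if and only if \eqref{R} holds with $\omega=1$ for some $\Psi$ as in Definition \ref{def}.
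\item[\rm(iii)] Suppose that $f$ is a function and that $f$ or $\rho$ is locally bounded in $\{t>0\}$, or suppose that $\rho$ is continuous. Then \eqref{V} is equivalent to $\eqref{sys}_3$. If moreover $\int|\rho(u-v)|f\,dv$ is locally integrable and these equations hold, then \eqref{mom} is equivalent to $\eqref{sys}_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The right-hand side of \eqref{Z} is continuous, of linear growth and nonincreasing in $Z$. This gives existence and forward uniqueness. Condition \eqref{V} says that the image $g(t)$ of $f(t)$ under $(x,v)\mapsto(x,v+M(t,x))$ solves $g_t+((\xi-M)g)_x=0$ on $\R^2$. This clearly holds if $f(t)=(Z,V)(t)_\#f_0$.

For the converse we use the superposition principle \cite[Theorem 8.2.1]{AGS}: a narrowly continuous nonnegative solution of finite mass of a continuity equation, whose Borel velocity field is square integrable against it, is the family of time marginals of a measure on integral curves of that field. It applies to $\zeta(\xi)g$ for every $0\le\zeta\in C^1_c(\R)$. In the periodic case the required finiteness holds because $M(t,x+1)=M(t,x)+\tr$ and $\sum_{k\in\mathbb Z}\zeta(\cdot+k\tr)$ is bounded. The integral curves are unique, so the claim follows.

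(ii) The stated function has derivatives $n$ and $-j$, which determine $N$ up to a constant. For one trajectory put $\chi=\mathbf 1_{\{x\ge Z(t)\}}$. Since $M(t,Z)-\xi=-V$,
\[
\partial_x[(M-\xi)\chi]=\rho\chi-V\delta_Z,\qquad \partial_t[(M-\xi)\chi]=-\rho u\chi+V^2\delta_Z .
\]
Hence $(\rho\chi-V\delta_Z)_t+(\rho u\chi-V^2\delta_Z)_x=0$. By $\eqref{sys}_1$, we may add a constant to $\chi$ in this identity. We sum over the translates $Z+k$ in the periodic case and integrate against $f_0$, to get
\[
(\rho N-j)_t+\Big(\rho uN-\int v^2f\,dv\Big)_x=0 .
\]
So \eqref{mom} is equivalent to $(\rho(u+N))_t+(\rho u(u+N))_x=\sigma_x$. This in turn is equivalent to the existence of $\Psi\in W^{1,1}_{\loc}([0,\infty)\times\R)$ with
\[
\Psi_x=\rho(u+N),\qquad \Psi_t+u\Psi_x=\sigma,
\]
and the second equation is \eqref{R} with $\omega=1$. The function $N$ is locally bounded and continuous in time in $L^q_{\loc}$ for every $q<\infty$. Thus $\rho(u+N)$ is weakly continuous in time, and the first equation holds at every time. By \eqref{int} and $\int_I\rho|u|\le C(\int_I\rho)^{1/2}$, the functions $\Psi(t,\cdot)$ are locally equicontinuous. As $\Psi\in C_tL^1_{\loc}$, it is continuous.

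(iii) Test $\eqref{sys}_3$ with $\varphi(t,x,v+M^\varepsilon)$, or conversely test \eqref{V} with $\varphi(t,x,\xi-M^\varepsilon)$. The error is bounded by the integral of
$C(|M^\varepsilon_t+\rho u|+|M_x^\varepsilon-\rho|)f$
over a compact set. It tends to zero in each of the three cases, by $L^1$ convergence or by dominated convergence and \eqref{uinf}. Finally, \eqref{mom} is the sum of $\eqref{sys}_2$ and the first velocity moment of $\eqref{sys}_3$.
\end{proof}

Hence every solution satisfies \eqref{R} with $\omega=1$ or $\omega=1/\mu$. We pass to the mass coordinate $y\in\Y$, where $\Y=\R$ if $\Omega=\R$ and $\Y=\R/\tr\mathbb Z$ if $\Omega=\T$. Put
\[
X(t,y)=\min\{x:M(t,x)\ge y\},\qquad \hat q(t,y)=q(t,X(t,y)),\qquad r=\hat\rho,\qquad\tau=1/r .
\]
We have $M(t)_\#(\rho\,dx)=dy$, and $X(t,M(t,x))=x$ for $\rho\,dx$-a.e.\ $x$. The absolutely continuous function $M(t,\cdot)$ maps $\{\rho=0\}$ to a null set. Therefore
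\begin{equation}\label{lam}
\lambda(t):=\partial_yX(t,\cdot)=M(t)_\#dx=\tau\,dy+\lambda^s(t),\qquad \lambda^s(t)=M(t)_\#(\mathbf 1_{\{\rho=0\}}dx)\perp dy .
\end{equation}
By \eqref{int}, $\lambda(t)(I)\le C(1+|I|)$ for every interval $I$. For each particle and a.e.\ $y$,
\begin{equation}\label{step}
h(X(t,y)-Z(t))=h_{\xi-V(t)}(y),\qquad\text{where } h_a(y):=h\big((y-a)/\tr\big).
\end{equation}
The function $h_a-h_b$ is defined on $\Y$, has constant sign, and satisfies
\begin{equation}\label{step2}
\int_\Y(h_a-h_b)\,dy=b-a,\qquad \|h_a-h_b\|_{L^2(\Y)}\le C(1+|b-a|).
\end{equation}
Finally, set
\[
\Sigma=\hat\Psi,\qquad S(t,y)=\Sigma(t,y)-\Sigma(0,y),\qquad\theta(\rho)=\int_1^\rho\frac{\mu(s)}s\,ds .
\]
Note that $\theta(b)-\theta(a)\ge\log(b/a)$ for $b\ge a>0$.

\begin{lemma}\label{Lmass}
For every solution, $S$ is continuous and
\begin{align}
&X(t,y)=X(0,y)+\int_0^t\hat u(s,y)\,ds\qquad\text{for all }y,\label{X}\\
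&S_y=\hat u-\hat u_0+\int\big(h_{\xi-V(t)}-h_{\xi-v_0}\big)\,df_0,\label{Sy}\\
&\lambda^s(t)=e^{S(t,\cdot)/\mu(0)}\lambda^s(0).\label{vac}
\end{align}
For a.e.\ $y$, the function $r(\cdot,y)$ is positive and absolutely continuous, and
\begin{equation}\label{ode}
\theta(r(t,y))+\int_0^tr(s,y)^\gamma\,ds+S(t,y)=\theta(r_0(y)).
\end{equation}
In particular, $S$ is periodic in $y$ if $\Omega=\T$.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $\phi\in C_c(\R)$ with primitive $\Phi$, we have $\int X\phi\,dy=\int x\,\partial_x\Phi(M)\,dx$ and $\partial_t\Phi(M)=-\phi(M)\rho u$. Hence
\[
\int(X(t)-X(0))\phi\,dy=\int_0^t\!\!\int\hat u\phi\,dy\,ds .
\]
This gives \eqref{X} for a.e.\ $y$. It extends to all $y$ because $X$ is left continuous in $y$ and $u(s,\cdot)$ is continuous for a.e.\ $s$. From $\Psi_x=\rho(u+N)$ we get $\Psi(t,x)=\Sigma(t,M(t,x))$ and $\Sigma_y=\hat u+\hat N$. The latter is bounded in $L^2_{\loc}$ and $X(\cdot,y)$ is continuous, so $\Sigma$ is continuous. Lemma \ref{Lpart} and \eqref{step} give \eqref{Sy}.

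\emph{Step 2.} Let $q$ be locally bounded with $q_t+(uq)_x=G\in L^1_{\loc}$. Test this equation with $\zeta(t)\phi(M^\varepsilon)$. Since $M^\varepsilon_t+uM^\varepsilon_x\to0$ in $L^1_{\loc}$, we obtain
\begin{equation}\label{push}
\partial_t\,M_\#(q\,dx)=M_\#(G\,dx).
\end{equation}
For $q=1$ this gives $\lambda(t)-\lambda(s)=\int_s^tM_\#(u_x\,dx)$, so $\lambda$ is continuous in time in the local total variation norm. Let $\nu^s=\sum_i2^{-i}\lambda^s(t_i)$ for a dense sequence of times $t_i$, and let $\mathcal N$ be a Lebesgue null set carrying $\nu^s$. Then every $\lambda(t)$ is absolutely continuous with respect to $\nu=dy+\nu^s$. We may therefore write
\[
\lambda(t)=J\nu,\qquad M_\#(u_x\,dx)=\kappa J\nu,\qquad \kappa J\in L^1_{\loc}(dt\,d\nu).
\]
By Fubini's theorem, $J(\cdot,y)$ can be chosen absolutely continuous for $\nu$-a.e.\ $y$, with $J_t=\kappa J$. We take $r=1/J$ outside $\mathcal N$ and $r=0$ on $\mathcal N$. By \eqref{lam}, this agrees a.e.\ with the previous definition, and $\rho(t,x)=r(t,M(t,x))$ for a.e.\ $x$.

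\emph{Step 3.} Apply \eqref{push} to \eqref{R}. For $\nu$-a.e.\ $y$ we get, in distributions in $t$,
\[
\big(\omega(r)J\Sigma\big)_t=\omega(r)\big(\mu(r)\kappa-r^\gamma\big)J+\big(\omega(r)-r\omega'(r)\big)\Sigma\kappa J .
\]
On the open set $\{t:J(t,y)>0\}$, the function $\omega(r)J$ is positive and has derivative $(\omega-r\omega')\kappa J$. So on this set $\Sigma$ is locally absolutely continuous and
\begin{equation}\label{St}
S_t=\Sigma_t=\mu(r)\kappa-r^\gamma .
\end{equation}
If $y\in\mathcal N$, the continuous function $Je^{-\Sigma/\mu(0)}$ is locally constant wherever it is positive. It is thus constant, which proves \eqref{vac}. For a.e.\ $y\notin\mathcal N$ we have $J(0,y)>0$, and \eqref{St} reads $(\theta(r)+\Sigma)_t=-r^\gamma$. Since $\Sigma$ is locally bounded, $\theta(r)$ stays bounded above. Hence $J$ never vanishes, and \eqref{ode} follows.
\end{proof}

\subsection{The a-priori estimates}

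\begin{lemma}\label{LS}
For every solution, $\|S_y(t)\|_{L^2(\Y)}\le C$. For all $y$, $0\le s\le t\le T$ and $0<\varepsilon\le1$,
\begin{align}
&|S(t,y)-S(s,y)|\le C\sqrt\varepsilon+C_\varepsilon\sqrt{t-s}\qquad\text{if }t-s\le1,\label{S1}\\
&-C_0(1+t-s)\le S(t,y)-S(s,y)\le C_0-c_0(t-s),\label{S2}
\end{align}
where $C_0,c_0>0$ have the same dependence as $C$, and $C_\varepsilon$ depends in addition on $\varepsilon$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Sy}, \eqref{step2}, Minkowski's inequality and $\|\hat u\|_{L^2(\Y)}^2=\int_\Omega\rho u^2dx$.

Let $I\ni y$ be an interval of length $\varepsilon$. By \eqref{int}, $\lambda(t)(I)+\int_Ir^{\gamma-1}dy\le C$. So at each time $c_\varepsilon\le r\le C_\varepsilon$ on at least half of $I$. Consequently
\[
\ell=\int_I\frac{J}{\mu(r)}\,d\nu\qquad\text{and}\qquad p=\int_I\frac{r^\gamma J}{\mu(r)}\,d\nu
\]
lie between two positive constants that depend on $\varepsilon$. Define $\bar S=\ell^{-1}\int_ISJ\mu(r)^{-1}d\nu$. Then $|S-\bar S|\le C\sqrt\varepsilon$ on $I$, and by \eqref{St},
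\[
\bar S'=-\frac p\ell+\frac1\ell\int_I\Big(\kappa J+(S-\bar S)\Big(\frac J{\mu(r)}\Big)_t\Big)d\nu .
\]
Here $|(J/\mu(r))_t|\le(1+\beta)|\kappa|J$, and $\int_I|\kappa|J\,d\nu\le\int_{M^{-1}(I)}|u_x|\,dx\le C\sqrt D$. Thus $|\bar S'+p/\ell|\le C_\varepsilon\sqrt D$. Since $\int_s^t\sqrt D\le C\sqrt{t-s}$, this gives \eqref{S1}. Taking $\varepsilon=1$ and using Young's inequality gives \eqref{S2}.
\end{proof}

Equation \eqref{ode} is stable under perturbations of $S$.

\begin{lemma}\label{Lcomp}
Let $r_1,r_2$ be positive continuous functions of $t$ that solve \eqref{ode} with functions $S_1,S_2$. Then
\[
|\theta(r_1(t))-\theta(r_2(t))|\le|\theta(r_1(0))-\theta(r_2(0))|+2\sup_{[0,t]}|S_1-S_2| .
\]
\end{lemma}

\begin{proof}
Suppose $r_1(t)>r_2(t)$. Let $s$ be the last time before $t$ at which $r_1=r_2$, or $s=0$ if there is none. Subtract the two equations on $[s,t]$ and use $r_1^\gamma\ge r_2^\gamma$ there.
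\end{proof}

We can now bound the density from both sides.

\begin{lemma}\label{Ldens}
For every solution,
\begin{equation}\label{low}
\lambda(t)\le C\,dy+Ce^{-ct}\lambda(0).
\end{equation}
There is a constant $K$, with the same dependence as $C$, such that the following holds for a.e.\ $y$. If $r(t,y)>K$, then $r(t,y)\le Cr_0(y)$ and
\begin{equation}\label{up}
\begin{cases}
r(t,y)\le Ct^{-1/(\gamma-\beta)}&\text{if }\beta<\gamma,\\
r(t,y)\le Ce^{-ct}r_0(y)&\text{if }\beta=\gamma,\\
r_0(y)^{\beta-\gamma}\ge ct&\text{if }\beta>\gamma .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Choose $r_*\in(0,1]$ with $r_*^\gamma\le c_0/2$, and suppose $r(t)<r_*$. Let $s$ be the last earlier time with $r=r_*$, or $s=0$ if there is none. By \eqref{ode} and \eqref{S2},
\[
\theta(r(t))-\theta(r(s))\ge\frac{c_0}2(t-s)-C_0 .
\]
As $\theta(\rho)-\mu(0)\log\rho$ is bounded on $(0,1]$, we get $r(t)\ge ce^{c(t-s)}r(s)$. Hence $\tau(t)\le C+Ce^{-ct}\tau_0$ in all cases. Together with \eqref{vac} and \eqref{S2}, this proves \eqref{low}.

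Next choose $K_0\ge1$ with $K_0^\gamma\ge2C_0$. If $r\ge K_0$ on $[s_1,s_2]$, then \eqref{ode} and \eqref{S2} give
\begin{equation}\label{exc}
\theta(r(s_2))+\frac12\int_{s_1}^{s_2}r^\gamma\,ds\le\theta(r(s_1))+C_0 .
\end{equation}
In particular $r(s_2)\le e^{C_0}r(s_1)$. Put $K=e^{C_0}K_0$ and suppose $r(t)>K$. Then $r>K_0$ on all of $[0,t]$, since otherwise \eqref{exc} fails between the last crossing of $K_0$ and $t$. Therefore
\[
e^{-C_0}r(t)\le r(s)\le e^{C_0}r_0\qquad\text{for }0\le s\le t .
\]
For $R\ge1$, apply \eqref{exc} between the first and the last time in $[0,t]$ at which $r\in[R,2R]$. Since $\theta(2R)-\theta(R)\le CR^\beta$, the time spent in $[R,2R]$ is at most $CR^{\beta-\gamma}$. Summing over the levels $R=2^ie^{-C_0}r(t)\le e^{C_0}r_0$, $i\ge0$, gives $t\le C\sum R^{\beta-\gamma}$. This is \eqref{up}.
\end{proof}

\subsection{Global existence}

Fix $\zeta\in C_c^\infty(\R)$ with $\int\zeta=1$. We call $(N,\Psi)$ \emph{normalized} if $\int N(0,x)\zeta(x)\,dx=0$ and $\Psi(0,0)=0$.

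\begin{prop}\label{Pcomp}
Let $(\rho^k,u^k,f^k)$ be renormalized solutions that satisfy \eqref{EI} and have normalized $(N^k,\Psi^k)$. Suppose that their data have bounded energies $E_0^k$ and satisfy \eqref{conv}. Then a subsequence converges at every time, in the sense of \eqref{conv}, to a renormalized solution with data $(\rho_0,u_0,f_0)$. The limit has a normalized pair $(N,\Psi)$ and satisfies $E(t)+\int_0^tD\le\liminf E^k_0$.
\end{prop}

\begin{proof}
\emph{Step 1: Potentials and particles.} By \eqref{int}, $M^k$ is locally equicontinuous in $x$, and $M^k_t$ is bounded in $L^\infty_tL^1_{\loc}$. The functions $\Sigma^k(0,\cdot)$ are bounded in $H^1_{\loc}$, and Lemma \ref{LS} controls $S^k$. So, along a subsequence, $M^k,\Sigma^k,S^k$ and $\Psi^k=\Sigma^k(t,M^k)$ converge locally uniformly to limits $M,\Sigma,S,\Psi$. By \eqref{uinf}, we may also assume $u^k\rightharpoonup u$ in $L^2(0,T;H^1_{\loc})$ for every $T$. Put $\rho=M_x$. Then $\rho^k(t)\rightharpoonup\rho(t)$ in $L^\gamma_{\loc}$ for every $t$, so \eqref{int} and \eqref{lam} hold for the limit, and $\lambda^k(t)\rightharpoonup\lambda(t)$.

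The limiting problem \eqref{Z} has a unique solution. Hence $(Z^k,V^k)\to(Z,V)$ locally uniformly in $(t,x_0,v_0)$, and $f^k(t)\to f(t):=(Z,V)(t)_\#f_0$ narrowly. The second moments are bounded, so $j^k(t)\to j(t)$ as well. The monotone functions $N^k(t,\cdot)$ are locally uniformly bounded. They therefore converge in $L^1_{\loc}$ to the normalized $N(t,\cdot)$ associated with $f$.

\emph{Step 2: Strong convergence of the density.} For bounded continuous $\Phi$ and $\phi\in C_c(\R)$,
\[
\int\Phi(r_0^k)\phi\,dy=\int\Phi(\rho_0^k)\rho_0^k\,\phi(M^k(0,x))\,dx\longrightarrow\int\Phi(r_0)\phi\,dy .
\]
Using $\Phi(r)=r/(1+r)$ and its square, we see that $r_0^k\to r_0$ locally in measure. Fix $t$. By Lemma \ref{Lcomp}, $\theta(r^k(t))$ is locally Cauchy in measure. So $\tau^k(t)$ converges locally in measure to some $\tau_*$.

We claim that $\tau(t)\le\tau_*$. By \eqref{low}, for every $L>0$,
\[
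\lambda^k(t)\le\min\{\tau^k(t),C+CL\}\,dy+C\big(\lambda^k(0)-\min\{\tau_0^k,L\}\,dy\big).
\]
In the limit, $\lambda(t)\le\tau_*\,dy+C(\tau_0-L)_+\,dy+C\lambda^s(0)$. Taking absolutely continuous parts and letting $L\to\infty$ proves the claim.

Fatou's lemma now gives, for $0\le\phi\in C_c(\R)$,
\[
\liminf\int\sqrt{\rho^k}\,\phi(M^k)\,dx=\liminf\int\sqrt{\tau^k}\,\phi\,dy\ge\int\sqrt\tau\,\phi\,dy=\int\sqrt\rho\,\phi(M)\,dx .
\]
Any weak limit of $\sqrt{\rho^k(t)}$ is at most $\sqrt{\rho(t)}$ by concavity, so it equals $\sqrt{\rho(t)}$. Since $\rho^k(t)\rightharpoonup\rho(t)$, we conclude that $\sqrt{\rho^k(t)}\to\sqrt{\rho(t)}$ in $L^2_{\loc}$. Thus $\rho^k(t)\to\rho(t)$ in $L^1_{\loc}$.

\emph{Step 3: The limit equations.} It follows that $\rho^k\to\rho$ in $L^2_tL^1_{\loc}$, so $\rho^ku^k\to\rho u$ in distributions and $\eqref{sys}_1$ holds. At every time, $\rho^ku^k=\Psi^k_x-\rho^kN^k$ converges to $\Psi_x-\rho N$. This limit is weakly continuous in $t$, equals $\rho u$ for a.e.\ $t$, and has finite kinetic energy for every $t$ by lower semicontinuity. After changing $u$ at a null set of times, it equals $\rho u$ for all $t$. The energy bound follows by lower semicontinuity, and \eqref{V} follows from Lemma \ref{Lpart}.

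In \eqref{R}, the functions $\omega$, $\rho\omega'$ and $\omega\mu$ are bounded and continuous in $\rho$. The same is true of $\omega P$ if $\beta\ge\gamma$. If $\beta<\gamma$, then $\rho^k$ is uniformly bounded for $t\ge t_0>0$ by \eqref{up}. So these coefficients converge strongly in $L^2_{\loc}(\{t>0\})$, and \eqref{R} passes to the limit.
\end{proof}

\noindent\underline{\textbf{\textit{Proof of global existence and of Theorem \ref{T1}(iv).}}} We use the following result of Li and Shou \cite[Theorems 1.1 and 1.3]{LS}. If $\inf\rho_0>0$, $\rho_0-\tr,u_0\in H^2(\Omega)\cap W^{1,\infty}(\Omega)$ and $0\le f_0\in C_c^\infty(\Omega\times\R)$, then \eqref{sys} has a global strong solution. On each $[0,T]$ it has $\inf\rho>0$, $\rho-\tr,u\in C([0,T];H^2)$, and $f\in C^1$ with bounded velocity support, and it satisfies \eqref{EI}. For such a solution, Lemma \ref{Lpart} gives \eqref{R} with $\omega=1$, and the chain rule gives it with $\omega=1/\mu$. We may normalize $(N,\Psi)$.

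Given data \eqref{A} and standard mollifiers $\eta_k$, put
\[
\rho_0^k=(1-\tfrac1k)\,\eta_k*\rho_0+\tfrac1k\tr,\qquad \rho_0^ku_0^k=(1-\tfrac1k)\,\eta_k*(\rho_0u_0).
\]
Obtain $f_0^k$ by truncating and mollifying $f_0$, so that it converges narrowly and its second moment converges. Since $\rho_0-\tr$ and $\rho_0u_0$ belong to $L^1+L^2$, these data are admissible in \cite{LS}. By Jensen's inequality for $\Pi$ and for $(\rho,m)\mapsto m^2/\rho$, we have $\limsup E_0^k\le E_0$. Proposition \ref{Pcomp} gives a renormalized solution satisfying \eqref{EI}, and Lemma \ref{Ldens} gives (iv).

Suppose now that $\mu(\rho_0)\in L^1_{\loc}$. We pass to the limit in \eqref{R} with $\omega=1$. If $\beta<\gamma$, this is immediate from the uniform bound on $\rho^k$ for $t\ge t_0$, and $\sigma$ is locally integrable up to $t=0$ by the energy bounds. If $\beta\ge\gamma$, then $\rho_0^k\to\rho_0$ in $L^\beta_{\loc}$. For a bounded interval $I$ and $L>K$, Lemma \ref{Ldens} gives
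\[
\int_{\{M^k\in I,\ \rho^k>L\}}(\rho^k)^\beta dx=\int_{I\cap\{r^k>L\}}(r^k)^{\beta-1}dy\le C\int_{\{M^k(0,\cdot)\in I,\ \rho_0^k>L/C\}}(\rho_0^k)^\beta dx .
\]
The right-hand side tends to zero as $L\to\infty$, uniformly in $k$. So $\rho^k\to\rho$ in $L^\beta_{\loc}([0,\infty)\times\R)$. As $\sqrt{\mu(\rho^k)}u^k_x\rightharpoonup\sqrt{\mu(\rho)}u_x$ in $L^2$, we get $\sigma^k\rightharpoonup\sigma$ in $L^1_{\loc}$. In both cases the limit is a weak solution by Lemma \ref{Lpart}(ii). \qed

\medskip
If $\rho_0$ and $f_0$ are bounded, then $f^k(t)\le\|f_0\|_{L^\infty}\exp(t\sup\rho^k)$ along characteristics. So $f$ is bounded on finite time intervals, and by Lemma \ref{Lpart}(iii) all three equations \eqref{sys} hold in the usual sense.

\section{Uniqueness}

\begin{prop}\label{Puniq}
Let $(\rho_i,u_i,f_i)$, $i=1,2$, be two solutions, each weak or renormalized, with the same data \eqref{A}. Then they coincide.
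\end{prop}

\begin{proof}
It suffices to prove this on some interval $[0,T_*]$. Indeed, the two solutions have the same finite energy value at the end of their maximal interval of coincidence, and the argument can be restarted there. We take $T_*\le T=1$ and write $\delta q=q_1-q_2$. The two solutions have the same $X(0,\cdot)$, $r_0$, $\lambda^s(0)$ and labels $\xi$.

\emph{Step 1: Monotonicity of the drag.} Define
\[
Q(t)=\int_\Y|\delta X|^2dy+\int|\delta Z|^2df_0 .
\]
By \eqref{X} and \eqref{Z}, $Q$ is finite and absolutely continuous, and $Q(0)=0$. Put $\delta h=h(X_1-Z_1)-h(X_2-Z_2)$. By \eqref{Sy}, \eqref{step} and \eqref{step2},
\[
\partial_t\delta X=\delta S_y-\int\delta h\,df_0,\qquad \partial_t\delta Z=\delta V=\int_\Y\delta h\,dy .
\]
Since $h$ is nondecreasing,
\begin{equation}\label{mono}
\frac12Q'=\int_\Y\delta S_y\,\delta X\,dy-\int\!\!\int_\Y\delta h\,(\delta X-\delta Z)\,dy\,df_0\le\int_\Y\delta S_y\,\delta X\,dy .
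\end{equation}
All integrals converge absolutely by \eqref{step2}.

On $\T$ put $\chi_R=1$. On $\R$ put $\chi_R(y)=\chi(y/R)$, where $\chi\in C_c^\infty$ is nonincreasing in $|y|$ and equals one near zero. By \eqref{lam} and \eqref{vac},
\[
\partial_y\delta X=\delta\tau\,dy+\big(e^{S_1/\mu(0)}-e^{S_2/\mu(0)}\big)\lambda^s(0).
\]
The coefficient of $\lambda^s(0)$ has the sign of $\delta S$. Integrating by parts in \eqref{mono}, we therefore obtain
\begin{equation}\label{Q}
\frac12Q'\le-\int_\Y\chi_R\,\delta S\,\delta\tau\,dy+e_R(t),\qquad \int_0^1|e_R|\,dt\to0\quad\text{as }R\to\infty .
\end{equation}
Here $e_R=\int(1-\chi_R)\delta S_y\delta X\,dy-\int\chi_R'\delta S\,\delta X\,dy$. It is small because $\delta S$ is bounded, $\delta S_y$ and $\delta X$ are bounded in $L^2$, and $\|\chi_R'\|_{L^2}\le CR^{-1/2}$.

\emph{Step 2: A pointwise inequality for the pressure.} Let $\bar r(t,y)$ solve \eqref{ode} with $S=0$ and initial value $r_0$. Put
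\[
g=\frac{\bar r^\gamma}{\mu(\bar r)},\qquad \bar b=\frac1{\bar r\mu(\bar r)},\qquad a=\frac{\bar b}{\gamma g}=\frac{\bar r^{-\gamma-1}}\gamma .
\]
Then $\bar r_t=-g\bar r$, and hence
\begin{equation}\label{g}
a_t=(\gamma+1)ga,\qquad \Big(\frac1g\Big)_t=\gamma-\frac{\bar r\mu'(\bar r)}{\mu(\bar r)}\in[\gamma-\beta,\gamma].
\end{equation}
Let $\vartheta=\theta(r_1)-\theta(r_2)$ and $I=\int_0^t(r_1^\gamma-r_2^\gamma)\,ds$. By \eqref{ode} and Cauchy's mean value theorem,
\[
\delta S=-(\vartheta+I),\qquad \delta\tau=-b\vartheta,\qquad I_t=d\,\vartheta,
\]
where $b$ and $d$ are values of $1/(\rho\mu(\rho))$ and $\gamma\rho^\gamma/\mu(\rho)$ at points between $r_1$ and $r_2$. Both functions have bounded logarithmic derivatives with respect to $\log\rho$.

Since $\gamma>1$, we can fix $\varepsilon\in(0,1)$ so that
\[
\Gamma:=\gamma+1+\frac{2\gamma\varepsilon^2}{1-\varepsilon}<2\gamma .
\]
By Lemma \ref{Lcomp}, $|\log(r_i/\bar r)|\le2\sup_{[0,t]}|S_i|$. By \eqref{S1}, this tends to zero as $t\to0$, uniformly in $y$. So for small $T_*$ we have $|b-\bar b|\le\varepsilon\bar b$ and $|ad-\bar b|\le\varepsilon\bar b$ on $[0,T_*]$. For $A=aI^2$ it follows that
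\begin{align*}
-\delta S\,\delta\tau+\frac12A_t&=-b\vartheta^2+(ad-b)\vartheta I+\frac{\gamma+1}2gA\\
&\le-(1-\varepsilon)\bar b\vartheta^2+2\varepsilon\bar b|\vartheta||I|+\frac{\gamma+1}2gA\le\frac\Gamma2\,gA ,
\end{align*}
where we used $\bar bI^2=\gamma gA$.

By Lemma \ref{Lcomp}, $|I|\le|\vartheta|+|\delta S|\le C$. Also $|I|\le Cr_0^\gamma$, and $e^{-1}\min\{1,r_0\}\le\bar r\le r_0$ for $t\le1$, because $g\le1$ when $\bar r\le1$. Considering $r_0\le1$ and $r_0\ge1$ separately, we see that $A$ is bounded. Thus $F_R=Q+\int_\Y\chi_RA\,dy$ is bounded on $[0,T_*]$, and \eqref{Q} gives
\begin{equation}\label{F}
F_R(t)\le o(1)+\Gamma\int_0^t\!\!\int_\Y\chi_R\,gA\,dy\,ds\qquad\text{as }R\to\infty .
\end{equation}
Let $F=Q+\int_\Y A\,dy$ be the increasing limit of $F_R$. If $\beta\ge\gamma$, then $g\le1$, and Gr\"onwall's inequality gives $F=0$.

\emph{Step 3: The case $\beta<\gamma$.} By \eqref{g}, $g$ decreases in time and
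\begin{equation}\label{gt}
g\le\frac1{(\gamma-\beta)t}.
\end{equation}
We first show that $F$ vanishes to high order at $t=0$. Fix $t_1\in(0,T_*]$ and let $B=\{y:g(0,y)>1/t_1\}$. Since $g\le\bar r^{\gamma-\beta}$, we have $r_0>t_1^{-1/(\gamma-\beta)}$ on $B$. Decreasing $T_*$, we may assume that this level exceeds $2\tr$. The finiteness of the energy then gives
\[
|B|\le t_1^{\frac{\gamma-1}{\gamma-\beta}}\int_{\{r_0>2\tr\}}r_0^{\gamma-1}dy=t_1^{\frac{\gamma-1}{\gamma-\beta}}\int_{\{\rho_0>2\tr\}}\rho_0^\gamma\,dx\le Ct_1^{\frac{\gamma-1}{\gamma-\beta}} .
\]
On $B$, \eqref{g} gives $\bar r(t_1)^{\gamma-\beta}\ge g(t_1)\ge1/((\gamma+1)t_1)$. Hence
\[
\int_0^{t_1}gA\,ds\le C\int_0^{t_1}a_t\,ds\le Ca(t_1)\le Ct_1^{\frac{\gamma+1}{\gamma-\beta}}\qquad\text{on }B .
\]
Outside $B$ we have $g\le1/t_1$. So for $t\le t_1$, \eqref{F} yields
\[
F_R(t)\le o(1)+Ct_1^m+\frac\Gamma{t_1}\int_0^tF_R\,ds,\qquad m=\frac{2\gamma}{\gamma-\beta}.
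\]
Gr\"onwall's inequality and $R\to\infty$ give $F(t_1)\le Ct_1^m$, with $C$ independent of $t_1$. Therefore $\Lambda=\sup_{0<t\le T_*}t^{-m}F(t)$ is finite. Returning to \eqref{F} and using \eqref{gt},
\[
F(t)\le\frac\Gamma{\gamma-\beta}\int_0^t\frac{F(s)}s\,ds\le\frac\Gamma{2\gamma}\,\Lambda t^m .
\]
As $\Gamma<2\gamma$, we conclude that $\Lambda=0$.

\emph{Step 4: Conclusion.} In all cases $Q=0$ on $[0,T_*]$. So $X_1=X_2$ and $M_1=M_2$, which gives $\rho_1=\rho_2$, $\rho_1u_1=\rho_2u_2$ and $f_1=f_2$. For a.e.\ $t$, the continuous functions $u_1(t,\cdot)$ and $u_2(t,\cdot)$ agree on the support of $\rho_1(t)$. The complement of this support is the union of the intervals $(X(t,y),X(t,y+))$, where $y$ is an atom of $\lambda(t)$. By \eqref{vac}, these countably many $y$ do not depend on $t$, and the end points are continuous in $t$. In the open region swept by one such interval, $\rho_i=0$ and $(\Psi_i)_x=0$. There \eqref{R} reduces to $(\Psi_i)_t=\mu(0)(u_i)_x$, so $u_i$ is affine in $x$. Hence $u_1=u_2$ in the vacuum as well.
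\end{proof}

\noindent\underline{\textbf{\textit{Proof of Theorem \ref{T1}.}}} Parts (i), (ii) and (iv) follow from Section 2.3 and Proposition \ref{Puniq}. In particular, every solution satisfies \eqref{EI} and is a renormalized solution with a normalized pair $(N,\Psi)$. So Proposition \ref{Pcomp} applies to every subsequence of the solutions in (iii). The limit is always the same by uniqueness, which proves (iii). \qed

\begin{remark}\label{usual}
Let $\beta<\gamma$. Suppose that a triple in the energy class solves \eqref{sys} in the usual distributional sense, with $f$ a function and $\rho(u-v)f\in L^1((0,T)\times\Omega\times\R)$ for all $T$. Then it is a weak solution in the sense of Definition \ref{def}.

Indeed, put $\Phi=\int_0^x\!\int\rho(u-v)f\,dv\,dx'$. Equation $\eqref{sys}_2$ has a continuous potential $\Psi$ with $\Psi_x=\rho u$ and $\Psi_t+u\Psi_x=\sigma-\Phi$. The proof of Lemma \ref{Lmass} gives \eqref{ode} with the locally bounded function $S=\hat\Psi(t)-\hat\Psi(0)+\int_0^t\hat\Phi\,ds$. By Lemma \ref{Lcomp} and \eqref{gt}, $\rho$ is locally bounded in $\{t>0\}$, so Lemma \ref{Lpart}(iii) applies.

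A solution on an interval, with $u=0$ and specular reflection at the end points, extends to a periodic solution by $(\rho,u,f)(t,-x,-v)=(\rho,-u,f)(t,x,v)$. Hence the finite energy weak solutions considered in \cite{Te} are unique whenever the fluid mass is positive.
\end{remark}

\section{Appendix: Large time behavior}

By \eqref{EI}, the constants of Section 2 are now independent of time.

\subsection{Spatial periodic domain}

\noindent\underline{\textbf{\textit{Proof of Theorem \ref{T2}.}}} We prove the upper bounds for the strong solutions of Section 2.3. They pass to the limit by lower semicontinuity, since $\rho_0^k\to\rho_0$ in $L^\gamma(\T)$. After a Galilean transformation we may assume $u_s=0$. Then $\mathcal E=E$, $E'\le-D$, and $\int_\T\rho u\,dx=-p$, where $p=\int V\,df_0$. In particular,
\begin{equation}\label{kin}
\int_\T\rho u^2dx\le CD+C\int V^2df_0 .
\end{equation}
Enlarge $K$ in Lemma \ref{Ldens} so that $K\ge2\tr$ and $\int_{\{\rho>K\}}\rho\,dx\le\tr/2$. Put $\mathcal T(t)=\int_{\{\rho>K\}}\rho^\gamma dx\le C$.

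\emph{Step 1: The density.} We use a truncated form of the usual primitive multiplier; compare \cite{LS,Te}. Let $H\in C^1$ take values in $[0,1]$, with $H=1$ on $[0,K]$ and $H=0$ on $[2K,\infty)$. Define
\[
\rho_*(t)=\frac{\int_\T H(\rho)\rho\,dx}{\int_\T H(\rho)\,dx},\qquad q=H(\rho)(\rho-\rho_*),\qquad m(t,y)=\int_{X(t,0)}^{X(t,y)}q\,dx .
\]
Then $\int_\T H(\rho)\,dx\ge1/2$, $\tr/2\le\rho_*\le2\tr$ and $|\rho_*-\tr|\le C\mathcal T$. Since $\int_\T q\,dx=0$, the function $m$ is periodic. Moreover,
\[
\|q\|_{L^2}^2\le\int_\T H|\rho-\rho_*|^2dx\le\int_\T H|\rho-\tr|^2dx\le CE,\qquad
\int_\T\Pi\,dx\le C\int_\T H|\rho-\rho_*|^2dx+C\mathcal T .
\]
The continuity equation gives $q_t+(uq)_x=(q-\rho\,\partial_\rho q)u_x-\rho_*'H$, where the coefficient of $u_x$ is bounded. Integration over $\T$ yields $|\rho_*'|\le C\sqrt D$. Hence $|m_t|\le C\sqrt D$, while $|m|\le C\sqrt E$.

Put $w=\hat u+\int(h_{\xi-V}-h_\xi)\,df_0$. By \eqref{step2}, $\|w\|_{L^1(\Y)}\le C\sqrt E$. By \eqref{Sy} and \eqref{St}, $w-w(0)=S_y$ and $S_t=\hat\sigma$. So $\mathcal G_1=\int_\Y wm\,dy$ satisfies $|\mathcal G_1|\le CE$ and
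\begin{equation}\label{G1}
\mathcal G_1'=-\int_\T\sigma q\,dx+\int_\Y wm_t\,dy\ge c\int_\T\Pi\,dx-C\mathcal T-C\sqrt{DE}.
\end{equation}
Here we used $\int_\T q\,dx=0$, the boundedness of $\mu(\rho)$ where $q\ne0$, and $(\rho^\gamma-\rho_*^\gamma)(\rho-\rho_*)\ge\rho_*^{\gamma-1}(\rho-\rho_*)^2$.

\emph{Step 2: The particles.} Following \cite{Te}, let $\psi$ be the mean-zero periodic primitive of $\rho-\tr$, and put $W=V+\psi(t,Z)$. Since $\psi_t=-\rho u-p$ and $V_t=\rho(u-V)$, we have $W_t=-\tr V-p$. Also
\[
\|\psi\|_{L^\infty}^2\le\|\rho-\tr\|_{L^1}^2=4\|(\tr-\rho)_+\|_{L^1}^2\le C\int_\T\Pi\,dx .
\]
Thus $\mathcal G_2=\frac12\int W^2df_0$ satisfies $0\le\mathcal G_2\le CE$ and
\begin{equation}\label{G2}
\mathcal G_2'=-\tr\int V^2df_0-p^2-\int\psi(t,Z)(\tr V+p)\,df_0\le-\frac{\tr}2\int V^2df_0+C\int_\T\Pi\,dx .
\end{equation}

\emph{Step 3: Decay.} For small $\alpha_1>0$, \eqref{kin}--\eqref{G2} give $(\mathcal G_1-\alpha_1\mathcal G_2)'\ge cE-C\mathcal T-CD$. For small $\alpha>0$, the functional $\mathcal L=E-\alpha(\mathcal G_1-\alpha_1\mathcal G_2)$ is then comparable to $E$, and $\mathcal L'+c\mathcal L\le C\mathcal T$. Hence
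\[
E(t)\le Ce^{-ct}+C\sup_{s\ge t/2}\mathcal T(s).
\]
Now $\mathcal T=\int_{\{r>K\}}r^{\gamma-1}dy$, and we apply Lemma \ref{Ldens}. If $\beta<\gamma$, then $\mathcal T(s)=0$ for $s\ge C$. If $\beta=\gamma$, then $\mathcal T(s)\le Ce^{-cs}$. If $\beta>\gamma$, then $\mathcal T(s)\le C\int_{\{\rho_0^{\beta-\gamma}\ge cs\}}\rho_0^\gamma\,dx$. This proves the upper bounds.

\emph{Step 4: The lower bound.} Let $\beta>\gamma$, and consider the solution of Theorem \ref{T1} itself. Where $r_0\ge1$, we have $r\le Cr_0$. So \eqref{ode} and \eqref{S2} give $\theta(r(t))\ge\theta(r_0)-C_0-Ctr_0^\gamma$. Since $\theta(r_0)-\theta(r_0/2)\ge cr_0^\beta$, we get $r(t)\ge r_0/2\ge2\tr$ wherever $r_0^{\beta-\gamma}\ge C(1+t)$ with $C$ large. On this set $\Pi(r)\tau\ge cr_0^{\gamma-1}$. Integration in $y$ gives the first inequality in \eqref{two}. \qed

\subsection{Spatial real line}

\noindent\underline{\textbf{\textit{Proof of Theorem \ref{T3}.}}} \emph{Step 1: The velocities.} Comparing $u$ with its $\rho$-average over an interval of mass $R\ge1$ gives $\|u\|_{L^\infty}\le CR^{-1/2}+C\sqrt{RD}$. As $D\in L^1(0,\infty)$ and $R$ is arbitrary, $\int_t^{t+1}\|u\|_{L^\infty}^2ds\to0$.

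For a particle put $z=Z-X(t,\xi)$. Then
\[
z_t=V-\hat u(t,\xi),\qquad V=-\int_{X(t,\xi)}^Z\rho\,dx ,
\]
so $|z|_t\le-|V|+\|u\|_{L^\infty}$. Both $Z$ and $X(t,\xi)$ are mapped by $M$ into the closed interval with end points $\xi$ and $\xi-V$. By \eqref{low}, $|z|\le C|V|+Ce^{-ct}$. Therefore
\[
|z|_t+c|z|\le Ce^{-ct}+\|u\|_{L^\infty},\qquad |z(0)|\le C(1+|v_0|).
\]
By \eqref{int}, $|V|\le C(|z|+|z|^{1-1/\gamma})$. It follows that
\begin{equation}\label{Vdec}
|V(t)|\le Ce^{-ct}|v_0|+\eta(t),
\end{equation}
where $\eta(t)\to0$ and $\eta$ does not depend on the particle. This proves the statements about $f$.

\emph{Step 2: The stress.} Put $\widetilde S=S+\tr^{\,\gamma}t$. We claim that
\begin{equation}\label{Sdec}
\sup_{y\in\R,\ 0\le s\le1}|\widetilde S(t+s,y)-\widetilde S(t,y)|\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
Let $t_k\to\infty$ and $y_k\in\R$, and set $G_k(s,y)=\widetilde S(t_k+s,y_k+y)-\widetilde S(t_k,y_k+y)$. By Lemma \ref{LS}, a subsequence converges locally uniformly on $[0,1]\times\R$ to some $G$ with $G(0,\cdot)=0$. By \eqref{Sy}, \eqref{step2} and Step 1, $\partial_s\partial_yG_k\to0$ in distributions. So $G$ depends only on $s$.

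The set $\mathcal B=\{r_0>2\tr\}$ has finite measure, and $r\le C$ outside it. By \eqref{St},
\[
\int_{\R\setminus\mathcal B}|\widetilde S_t|^2dy=\int_{\R\setminus\mathcal B}|\mu(r)\kappa-(r^\gamma-\tr^{\,\gamma})|^2dy\le C(D+E).
\]
Hence $\int_{\R\setminus(\mathcal B-y_k)}|G_k(s,y)|^2dy\le C$. In the limit, $(2R-|\mathcal B|)|G(s)|^2\le C$ for every $R$. Thus $G=0$, which proves \eqref{Sdec}.

\emph{Step 3: The density.} Let $\varepsilon>0$. By \eqref{ode} and \eqref{Sdec}, there is $T_\varepsilon$ such that
\[
\Big|\theta(r(t))-\theta(r(s))+\int_s^t(r^\gamma-\tr^{\,\gamma})\Big|\le\varepsilon(1+t-s),\qquad t\ge s\ge T_\varepsilon .
\]
On $\Y_L=\{L^{-1}\le r_0\le L\}$, Lemma \ref{Ldens} bounds $|\theta(r)|$ by a constant $C_L$ for all time. Consider a time interval after $T_\varepsilon$ on which $|r^\gamma-\tr^{\,\gamma}|\ge2\varepsilon$. Its length is at most $1+2C_L/\varepsilon$, and during it $\theta(r)$ moves away from $\theta(\tr)$ by at most $\varepsilon$. It follows that $r(t)\to\tr$ uniformly on $\Y_L$. This proves the uniform convergence when $\rho_0$ and $1/\rho_0$ are bounded.

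In general, let $\Omega_L(t)$ be the set of $x$ with $\rho(t,x)=0$ or $M(t,x)\notin\Y_L$. Up to a null set, $\Omega_L(0)=\{\rho_0<L^{-1}\}\cup\{\rho_0>L\}$, which has finite measure for large $L$. By Lemma \ref{Ldens},
\[
\int_{\Omega_L(t)}(1+\rho^\gamma)\,dx\le Ce^{-ct}|\Omega_L(0)|+C\int_{\Omega_L(0)}(\rho_0+\rho_0^\gamma)\,dx .
\]
Letting first $t\to\infty$ and then $L\to\infty$, we obtain $\|\rho(t)-\tr\|_{L^\gamma+L^\infty}\to0$. \qed

\end{document}
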